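\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathbb{X}}
\newcommand{\uu}{\mathbb{U}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}

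\title{The Sample Complexity of Independent Multi-Agent Reinforcement Learning in General-Sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent learners in a stochastic game observe only the state, their own actions and their own costs. This paper asks how long they must play in order to find a stationary $\epsilon$-equilibrium of an unknown $N$-player general-sum game whose states are mutually accessible. For a game with state set $\xx$, joint action set $\bU$, diameter $D$ and effective horizon $H$, we give an algorithm that needs
$\tO\big((D+H)H^2|\xx||\bU|/\epsilon^2\big)$
stages of a single trajectory whenever $\epsilon$ is below an explicit game-dependent threshold. With another choice of one parameter, it needs $\tO\big(D|\xx|^2|\bU|(H^3/\epsilon^2+D^2)\big)$ stages for every $\epsilon\le 1$. The algorithm uses no external communication channel, shared randomness or simulator, and costs may be noisy. Local computation is unrestricted. For each fixed $N\geq 2$, the first bound is optimal as a function of its parameters, up to logarithmic factors, even for a central planner who sees and chooses every action.
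\end{abstract}

\section{Introduction}

In multi-agent reinforcement learning (MARL), several agents learn to act in a shared environment that none of them knows in advance. The problem is especially hard for \emph{independent learners}, who see the state of the system but not the actions or costs of the other agents. Each such learner faces an environment that changes as the others learn, and none has the data needed to tell whether the system as a whole is at equilibrium.

Yongacoglu, Arslan and Y\"uksel \cite{YAY} showed that independent learners can nevertheless reach a stationary $\epsilon$-equilibrium in every symmetric stochastic game with mutually accessible states. Their agents keep a policy while it is satisfactory and otherwise search at random. The proof rests on the existence of satisficing paths, and they asked whether this structure extends to all $N$-player games. Their guarantee is asymptotic: the proof waits for random search to hit prescribed elements of a policy set whose size is exponential in the number of states.

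Behind this work lies a basic question. \emph{Can independent learners find a Nash equilibrium of an arbitrary stochastic game from a polynomial amount of experience, and how much more experience do they need than a central planner?} We answer the first part positively. For the second, we show that once $\epsilon$ is small, independent learners attain the best rate available to a planner, as a function of the numbers of states and joint actions, the diameter, the horizon and $\epsilon$.

Two ideas lead to this result. The first is that a player who matters to another player can also be heard by that player. If player $j$ can change the cost of player $i$ by $\eta$, then $j$ can send $i$ a bit in about $\eta^{-2}$ plays. If it cannot, then $i$ loses about $\eta$ per stage by ignoring $j$. Influence may run in one direction only, and it may appear only when third parties play particular actions. We show that the players can still exchange everything they need at about the cost of estimating it.

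The second idea concerns estimation. An equilibrium of an empirical game depends on the samples in an unstable way, and it can be far from equilibrium in the true game unless the number of samples per state-action pair grows linearly with the number of states. We replace the empirical model by one that is accurate on the value functions of \emph{its own} equilibrium. This costs only logarithmic factors more than estimating a single mean at each pair.

\medskip
\noindent\textbf{Contributions:}
\begin{itemize}
\item[(i)] We present Algorithm~\ref{algo:main} for independent learners. In Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, we prove that it finds a stationary $\epsilon$-equilibrium of every game with finite diameter in $\tO\big(D|\xx|^2|\bU|(H^3/\epsilon^2+D^2)\big)$ stages;
\item[(ii)] For every such game, and all $\epsilon$ below an explicit threshold, we obtain the sharper bound $\tO\big((D+H)H^2|\xx||\bU|/\epsilon^2\big)$;
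\item[(iii)] In Theorem~\ref{thm:lower}, we prove that a central planner needs $\Omega\big((D+H)H^2|\xx|\max_i|\uu^i|/\epsilon^2\big)$ stages, where $\uu^i$ is the action set of player $i$;
\item[(iv)] In Theorem~\ref{thm:calibration}, we construct models that are accurate on tests which depend arbitrarily on the model. It follows that $\tO(H^3|\xx||\bU|/\epsilon^2)$ calls to a simulator suffice in any general-sum game, which is the optimal single-agent rate (Corollary~\ref{cor:simulator}).
\end{itemize}

\subsection{Related Work}

Regret testing \cite{FY,GL} leads players who see only their own payoffs to equilibrium in two-player and in generic normal-form games. Related algorithms cover weakly acyclic \cite{AY} and symmetric \cite{YAY} stochastic games, and satisficing paths to exact equilibrium exist in all normal-form games \cite{YAPY}. These works do not give polynomial bounds on the duration of learning.

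Other guarantees for decentralized learners require special structure or a weaker solution concept. Nash equilibria can be learned in zero-sum games \cite{DFG,Sayin} and in potential games \cite{Leonardos}. In general-sum games, polynomial sample bounds are known for nonstationary correlated and coarse correlated equilibria, whose execution uses shared randomness \cite{Jin,Song,DGZ}. Without shared randomness, Yorulmaz, Ayd{\i}n and Ba\c{s}ar \cite{Yorulmaz} recently obtained quasi-polynomial bounds for coarse correlated equilibria. We know of no earlier polynomial bound for independent learning of Nash equilibria in general stochastic games.

With a simulator, the optimal sample complexity of a Markov decision process is of order $H^3|\xx||\bU|/\epsilon^2$ \cite{Azar}, and \cite{ZKBY} proves the corresponding upper bound for zero-sum games. For centralized learning in episodic general-sum games, \cite{Liu} gives a bound that is linear in $|\bU|$ and quadratic in $|\xx|$. Subramanian, Sinha and Mahajan \cite{SSM} state a bound of the same order as Corollary~\ref{cor:simulator} for equilibria of the empirical game. Example~\ref{ex:plugin} shows that such a bound cannot hold for an arbitrary choice of empirical equilibrium, and we do not use it.

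Several of our tools have precedents. Actions serve as messages in \cite{HM}, where they are observed, and in multi-player bandits \cite{BP}, where collisions provide a channel known in advance. In \cite{BT}, agents coordinate by running copies of one deterministic algorithm. Our navigation rule follows \cite{KS}; see \cite{Tarbouriech} for sharper single-agent results. Our allocation of samples uses the optimal design argument of \cite{KW}, and our sensitivity bound uses the total variance argument of \cite{Azar}. Theorem~\ref{thm:calibration} draws on two ideas from adaptive data analysis: updating a model only when it fails a test \cite{HR}, and taking a union bound over short descriptions of the interaction \cite{Dwork}. The general bound of \cite{Bassily} for adaptive tests would give $\epsilon^{-3}$ in place of $\epsilon^{-2}$ here; see also \cite{LT}.

\subsection*{Organization}
Section~\ref{sec:model} gives the model and two sensitivity lemmas. Section~\ref{sec:calibration} treats estimation, and Section~\ref{sec:coordination} shows how independent learners can explore and exchange data. Section~\ref{sec:algorithm} contains the algorithm and the main theorem, and Section~\ref{sec:lower} contains the lower bound. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss the results and conclude. The remaining proofs are in the appendices.

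\subsection*{Notation}
For a measure $p$ and a function $f$ on a finite set, $p(f)=\sum_x p(x)f(x)$. Products and scalar functions of vectors are taken pointwise. For probability vectors $p,q$, we let $\sd_p(f)$ be the standard deviation of $f$ under $p$, and $h(p,q)=\|\sqrt p-\sqrt q\|_2$ the Hellinger distance. Total variation distance is at most $h$. We write $\kl(a,b)$ for the relative entropy between Bernoulli laws. Since $\kl(a,b)\ge(\sqrt a-\sqrt b)^2$, the Chernoff bound shows that the frequency $\hat p$ of an event of probability $p$ in $n$ independent trials satisfies
\begin{equation}\label{eq:chernoff}
\Pr\big(|\sqrt{\hat p}-\sqrt p|\geq s\big)\leq 2e^{-ns^2}.
\end{equation}
The symbol $\tO$ hides absolute constants and powers of logarithms of the parameters. Every player will have at least two actions, so $N\le\log_2|\bU|$ and powers of $N$ are hidden as well.

\section{Background and Technical Preliminaries}\label{sec:model}

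\subsection{Stochastic Games}

We consider a finite discounted stochastic game
\[
\GG=\big(\NN,\xx,\{\uu^i,c^i,\beta^i\}_{i\in\NN},P\big)
\]
with players $\NN=\{1,\dots,N\}$ and state set $\xx$. Player $i$ has action set $\uu^i=\{0,\dots,|\uu^i|-1\}$, where $|\uu^i|\geq2$. Let $\bU=\prod_i\uu^i$ and $\bZ=\xx\times\bU$. Player $i$ has stage cost $c^i:\bZ\to[0,1]$ and discount factor $\beta^i\in[0,1)$. We put
\[
\beta=\max_i\beta^i,\qquad H=\frac1{1-\beta}.
\]
The initial state is arbitrary. If $z_t=(x_t,\bu_t)$ is the state and joint action at stage $t$, then, given the past, $x_{t+1}$ has law $P_{z_t}=P(\cdot|z_t)$.

\begin{assumption}[Independent learners]\label{ass:independent}
At stage $t$, player $i$ observes only $x_t$, its own action $u^i_t$, and a cost in $[0,1]$ whose conditional mean, given $z_t$ and all earlier stages, is $c^i(z_t)$. Players start at a common time and randomize privately. Each knows its own index, the sets $\NN$, $\xx$ and $\uu^j$, and the discount factors. No player knows $P$ or any cost function.
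\end{assumption}

These are the observations allowed in \cite{YAY}, except that we also permit noise in the costs.

A \emph{stationary policy} $\pi^i$ assigns a distribution $\pi^i(\cdot|x)$ on $\uu^i$ to each state. For a joint policy $\bpi=(\pi^i,\bpi^{-i})$, let $J^i(\bpi,x)=E^{\bpi}\big[\sum_{t\ge0}(\beta^i)^tc^i(z_t)\mid x_0=x\big]$.

\begin{definition}
A stationary policy $\pi^i$ is an \emph{$\epsilon$-best-response} to the stationary policies $\bpi^{-i}$ if $J^i(\bpi,x)\leq J^i(\sigma,\bpi^{-i},x)+\epsilon$ for every state $x$ and every policy $\sigma$ of player $i$. A stationary joint policy is an \emph{$\epsilon$-equilibrium} if this holds for every player. We omit $\epsilon$ when it is zero.
\end{definition}

Player $i$ faces a Markov decision process, so it is enough to consider stationary $\sigma$. Every finite discounted stochastic game has a stationary equilibrium \cite{Fink}. We fix an arbitrary rule that selects one equilibrium in each stochastic or normal-form game, and call it the \emph{selected equilibrium}.

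The \emph{diameter} $D$ \cite{JOA} is the least number $D\geq1$ such that, for all states $x,y$, some map $\sigma:\xx\to\bU$ leads from $x$ to $y$ in expected time at most $D$.

\begin{assumption}\label{ass:diameter}
The diameter is finite.
\end{assumption}

This is equivalent to the condition in \cite{YAY} that each state can be reached from each other state with positive probability. The players need not know $D$.

\subsection{Influence on the State}

For $S\subseteq\NN$, let $\bu|S$ be the joint action that agrees with $\bu$ on $S$ and is $0$ elsewhere. Let $\bu\setminus j=\bu|(\NN\setminus\{j\})$.

\begin{definition}
The \emph{influence} of player $j$ is $\kappa^j=\max_{x,\bu}h(P_{x,\bu},P_{x,\bu\setminus j})$. We let $\kappa_*$ be the smallest element of $\{1\}\cup\{\kappa^j:\kappa^j>0\}$.
\end{definition}

Thus $\kappa^j=0$ exactly when the transitions do not depend on the action of $j$, and $\kappa_*>0$ in every game.

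\subsection{Sensitivity of Best-Responses}

For a transition kernel $Q$ and $g:\bZ\to[0,\infty)$, define
\[
\val_Q(g)=\max_{x\in\xx}\ \max_{\sigma:\xx\to\bU}E^{\sigma}_Q\Big[\sum_{t\geq0}\beta^tg(z_t)\Bigm| x_0=x\Big].
\]
By dynamic programming, no joint policy collects more than $\val_Q(g)$.

\begin{definition}
Let $V:\xx\to[0,H]$. A distribution $q$ is \emph{$\alpha$-close to $p$ along $V$} if
$|q(V)-p(V)|\leq\alpha\sd_p(V)+H\alpha^2$.
The \emph{level sets} of $V$ are the sets $\{V>s\}$ and $\{V\leq s\}$ for $s\in\rr$. There are at most $2|\xx|$ of them.
\end{definition}

\begin{lemma}\label{lem:close}
Let $V:\xx\to[0,H]$.
\begin{itemize}
\item[(i)] If $0<\alpha\leq1/e$ and $|\sqrt{q(A)}-\sqrt{p(A)}|\leq\alpha$ for every level set $A$ of $V$, then $q$ is $4\alpha\log(1/\alpha)$-close to $p$ along $V$.
\item[(ii)] If $q$ is $\alpha$-close to $p'$ along $V$ and $h(p,p')\leq\rho$, then $q$ is $(\alpha+2\rho)$-close to $p$ along $V$.
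\end{itemize}
\end{lemma}

Below, $c(x,a,\bpi^{-i})$ denotes the average of $c(x,a,\bu^{-i})$ over $\bu^{-i}\sim\bpi^{-i}(\cdot|x)$.

\begin{lemma}\label{lem:sensitivity}
Let $\bpi$ be stationary. Suppose that $\pi^i$ is a best-response to $\bpi^{-i}$, with value function $V$, when $c^i$ and $P$ are replaced by $\bar c:\bZ\to[0,1]$ and a kernel $Q$. Suppose also that
\begin{itemize}
\item[(a)] $|\bar c(x,a,\bpi^{-i})-c^i(x,a,\bpi^{-i})|\leq\xi$ for all $x\in\xx$ and $a\in\uu^i$;
\item[(b)] $Q_z$ is $\alpha(z)$-close to $P_z$ along $V$ for all $z\in\bZ$.
\end{itemize}
Then $\pi^i$ is a $\big(2H\xi+15H\sqrt{\val_P(\alpha^2)}\big)$-best-response to $\bpi^{-i}$ in $\GG$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:sensitivity}.

\section{Models That Are Accurate on Their Own Equilibria}\label{sec:calibration}

By the preceding lemmas, a model needs to be accurate only on the level sets of its own equilibrium value functions. These sets are few, but they depend on the samples. The dependence matters.

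\begin{example}\label{ex:plugin}
There are two players with two actions each and discount factor $\beta$. Player 2 has zero cost. At state $s$, player 1 either pays $\beta/2$ and moves to a cost-free absorbing state, or plays action $0$, pays nothing and moves to a uniformly random state in $\{1,\dots,k\}$. There it pays $u^2\in\{0,1\}$ and moves to the absorbing state. Estimate the kernel from $n\leq k/4$ samples per pair. Let both players use action $0$ at $s$. Let player 2 use $0$ at the observed successors of $(s,0,0)$ and $1$ at all other states in $\{1,\dots,k\}$. This is an equilibrium of the empirical game. In the true game, player 1 gains at least $\beta/4$ by deviating.
\end{example}

\subsection{Fitting a Model with a Chain of Batches}

A \emph{test map} $\cA$ assigns to every kernel $Q$ a list $\cA(Q)$ of $M$ subsets of $\xx$, one of which is $\xx$. Repetitions are allowed, and no regularity is assumed. We seek a kernel $\bar P$ that is accurate on $\cA(\bar P)$.

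Fix $\delta\in(0,1]$ and positive integers $n_z\leq\bar n$ for $z\in\bZ$. Define
\begin{equation}\label{eq:constants}
\begin{gathered}
L=\lceil\log_2\bar n\rceil+4,\qquad \theta=\frac L{L+1},\qquad \zeta=\frac1{\bar n|\xx|},\qquad F=1+2\log\big(\bar n|\xx|(L+1)\big),\\
\lambda=\frac{1-\theta}{3(F+1)},\qquad \Lambda=\log\frac{12ML^2|\bZ|\bar n}{\delta},\qquad \gamma_z^2=\frac{16\Lambda}{\lambda n_z},\qquad \Xi=56L\sqrt{\Lambda/\lambda}.
\end{gathered}
\end{equation}
Note that $L$ and $\Xi$ are polylogarithmic. For each $z$ we take $L$ batches of $n_z$ samples from $P_z$, with all samples independent. Let $y_{z,1},\dots,y_{z,L}$ be the empirical distributions of the batches, and let $y_{z,0}=0$.

The algorithm maintains functions $f_{z,l}:\xx\to\rr$ for $1\le l\le L$. We call $l$ the \emph{level}. Let $\varphi(s)=\theta^{-1}\log(1-\theta+\theta e^s)$. This function is convex, with $\varphi(0)=0$, $\varphi'(0)=1$ and $0<\varphi'<1/\theta$. Dropping the index $z$, we define the model by
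\begin{equation}\label{eq:model}
m_0=0,\qquad m_l=\varphi'(f_l)\,m_{l-1}+\zeta e^{f_l},\qquad \bar P_z=m_L/m_L(\xx).
\end{equation}
Each level has a potential
\[
\Phi_{z,l}(f)=y_l(f)-y_{l-1}(\varphi(f))-\zeta\sum_{x}\big(e^{f(x)}-1\big).
\]
For $A\subseteq\xx$, put $v^A_L=\frac14\mathbf 1_A$ and $v^A_{l-1}=\varphi'(f_l)\,v^A_l$. These functions take values in $[0,1]$, since $\theta^{-L}<e$.

A \emph{move at $(z,l)$} replaces $f_l$ by $f_l+tv^A_l$, where $A\in\cA(\bar P)$ and $t\in\{\pm2^{-k}:1\leq k\leq L\}$. It is \emph{admissible} if it increases $\Phi_{z,l}(f_l)$ by at least $\gamma_z^2$. We fix an ordering of the moves by $z$, $l$, the position of $A$ in the list, and $t$.

\begin{algo}[Model fitting]\label{algo:fit}
Start with every $f_{z,l}$ equal to $0$. While an admissible move exists, make the first one and recompute $\bar P$ and $\cA(\bar P)$. When none exists, return $\bar P$.
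\end{algo}

\begin{theorem}\label{thm:calibration}
For every test map $\cA$, Algorithm~\ref{algo:fit} terminates. With probability at least $1-\delta$, its output satisfies
\[
\Big|\sqrt{\bar P_z(A)}-\sqrt{P_z(A)}\Big|\leq\frac{\Xi}{\sqrt{n_z}}\qquad\text{for all }z\in\bZ,\ A\in\cA(\bar P).
\]
\end{theorem}

Intuitively, level $1$ fits the first batch, and level $l$ corrects the discrepancy between batches $l-1$ and $l$. The tests can find such a discrepancy only to the extent that earlier moves have revealed information about these two batches. As a result, the number of moves decays geometrically with the level. The last level never moves, so its batch remains a valid test set.

\begin{proof}
We use two properties of $\varphi$. First, for all $s,t\in\rr$,
\begin{equation}\label{eq:phi1}
\varphi(s+t)-\varphi(s)=\theta^{-1}\log\big(1+\theta\varphi'(s)(e^t-1)\big)\leq\varphi'(s)(e^t-1).
\end{equation}
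Second,
\begin{equation}\label{eq:phi2}
e^{\lambda s}+e^{-\lambda\varphi(s)}\leq2\qquad\text{for all }s\leq F.
\end{equation}
Indeed, equality holds at $0$, and the derivative of the left side has the sign of $\lambda(s+\varphi(s))-\log\varphi'(s)$, where $\log\varphi'(s)=-\log(\theta+(1-\theta)e^{-s})$. For $s\leq0$, we have $\varphi(s)\geq s$ and, by concavity of the logarithm, $\log\varphi'(s)\leq(1-\theta)s\le 2\lambda s$. The derivative is therefore nonnegative. For $0\leq s\leq F$, we have $s+\varphi(s)\leq3s$ and
\[
\log\varphi'(s)\geq(1-\theta)(1-e^{-s})\geq(1-\theta)\frac{s}{1+s}\geq3\lambda s,
\]
so the derivative is nonpositive.

\smallskip
\emph{Step 1: termination.} Let $s=\max f$. Since $\varphi\geq-2\log(L+1)$ and $\zeta|\xx|\leq1$,
\[
\Phi_{z,l}(f)\leq s+2\log(L+1)+1-e^{s-\log(\bar n|\xx|)}.
\]
The inequalities $e^a\geq a$ and $e^a\geq2a$ give $\Phi_{z,l}(f)\leq F$ and $\Phi_{z,l}(f)\leq F-s$. Each potential starts at $0$ and changes only when a move increases it. Hence $f_{z,l}\leq F$ throughout, and the number $b_{z,l}$ of moves at $(z,l)$ is at most $F/\gamma_z^2\leq\bar n$. The algorithm makes at most $K=|\bZ|L\bar n$ moves.

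\smallskip
\emph{Step 2: the output fits the last batch.} Fix $z$ and $A\in\cA(\bar P)$ at termination, and drop them from the notation. Put
\[
p=y_l(v_l)\leq1,\qquad q=y_{l-1}(v_{l-1})+\zeta\sum_xe^{f_l(x)}v_l(x).
\]
For $v\in[0,1]$, we have $e^{tv}-1\leq v(e^t-1)$. By \eqref{eq:phi1}, a move with step $t$ thus increases the potential by at least
\[
tp-(e^t-1)q\geq t(p-q)-t^2q.
\]
Let $d=|\sqrt p-\sqrt q|$ and $s=\sqrt p+\sqrt q\leq d+2$, and suppose $d>3\gamma$. Since $\gamma\geq4/\sqrt{\bar n}$, we have $d/(4s)\geq\min\{d,1\}/12\geq2^{-L}$. There is therefore an allowed step $t$ with the sign of $p-q$ and with $|t|=ad/s$ for some $a\in[\frac14,\frac12]$. It gains at least $(a-a^2)d^2\geq3d^2/16>\gamma^2$, which contradicts termination. Hence $d\leq3\gamma$.

By \eqref{eq:model}, $m_l(v_l)$ is obtained from $q$ by replacing $y_{l-1}$ with $m_{l-1}$. Adding the same nonnegative number to two nonnegative numbers does not increase the distance between their square roots. Therefore
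\[
\big|\sqrt{y_l(v_l)}-\sqrt{m_l(v_l)}\big|\leq3\gamma+\big|\sqrt{y_{l-1}(v_{l-1})}-\sqrt{m_{l-1}(v_{l-1})}\big|.
\]
Since $y_0=m_0=0$ and $v_L=\frac14\mathbf 1_A$, we obtain
\begin{equation}\label{eq:fit}
\big|\sqrt{y_L(A)}-\sqrt{m_L(A)}\big|\leq6L\gamma.
\end{equation}

\smallskip
\emph{Step 3: the last level never moves.} Fix $z$ and $l\geq2$. For a fixed function $f\leq F$, independence, the inequality of arithmetic and geometric means, and \eqref{eq:phi2} give
\begin{equation}\label{eq:moment}
E\exp\Big(\lambda n_z\big[y_l(f)-y_{l-1}(\varphi(f))\big]\Big)=\Big(P_z(e^{\lambda f})\,P_z(e^{-\lambda\varphi(f)})\Big)^{n_z}\leq1.
\end{equation}
Condition on all batches other than $y_{z,l-1}$ and $y_{z,l}$. These two batches affect only the admissibility of moves at $(z,l-1)$, $(z,l)$ and $(z,l+1)$. The \emph{record} of a run lists, for each move made at one of these three places, its iteration number, its level, the position of its set and its step. There are at most $(6KML)^b\leq(e^\Lambda/2)^b$ possible records of length $b$.

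Every possible record defines a run of $K$ iterations that does not use the two batches. At a listed iteration, make the listed move. At any other iteration, make the first admissible move outside the three places, if there is one. The true record reproduces the true run. Each possible record thus determines a final function $f_{z,l}$ that is fixed under our conditioning. Apply \eqref{eq:moment} and Markov's inequality to each such function that is bounded above by $F$. Except with probability $\sum_{b\geq0}(e^\Lambda/2)^be^{-(b+1)\Lambda}=2e^{-\Lambda}$, the true run satisfies
\[
y_l(f_l)-y_{l-1}(\varphi(f_l))\leq\frac{(b+1)\Lambda}{\lambda n_z},\qquad b=b_{l-1}+b_l+b_{l+1},
\]
where $b_{L+1}=0$. The last term of the potential is at most $\zeta|\xx|\leq\Lambda/(\lambda n_z)$, and $\Phi_{z,l}(f_l)\geq b_l\gamma^2$. It follows that
\begin{equation}\label{eq:recursion}
b_l\leq\tfrac18(b_{l-1}+b_l+b_{l+1}+1).
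\end{equation}
Suppose \eqref{eq:recursion} holds for all $l\geq2$. The integers $B_l=\max_{k\geq l}b_k$ then satisfy $B_l\leq(3B_{l-1}+1)/8$, and hence $B_l\leq B_{l-1}/2$. Since $B_1\leq\bar n<2^{L-1}$, we get $b_L=0$.

\smallskip
\emph{Step 4: accuracy.} For fixed $z$, consider the run in which moves at $(z,L)$ are forbidden. It is independent of $y_{z,L}$, and it equals the true run when $b_{z,L}=0$. By \eqref{eq:chernoff}, except with probability $2Me^{-\Lambda}$, each of its final test sets satisfies $|\sqrt{y_L(A)}-\sqrt{P_z(A)}|\leq\gamma$. The total failure probability in Steps 3 and 4 is at most $2|\bZ|(L+M)e^{-\Lambda}\leq\delta$.

Outside these events, \eqref{eq:fit} gives $|\sqrt{m_L(A)}-\sqrt{P_z(A)}|\leq7L\gamma$ for all $A\in\cA(\bar P)$. The case $A=\xx$ shows that
\[
\big|\sqrt{\bar P_z(A)}-\sqrt{m_L(A)}\big|=\sqrt{\bar P_z(A)}\,\big|1-\sqrt{m_L(\xx)}\big|\leq7L\gamma.
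\]
Since $14L\gamma_z=\Xi/\sqrt{n_z}$, the theorem follows.
\end{proof}

\subsection{Learning with a Simulator}

\begin{corollary}\label{cor:simulator}
Suppose a planner can sample the costs and the next state at any $z\in\bZ$. For $\epsilon,\delta\in(0,1]$, it can find an $\epsilon$-equilibrium of any game with probability at least $1-\delta$ from $\tO(H^3|\xx||\bU|/\epsilon^2)$ samples.
\end{corollary}

\begin{proof}
Estimate all costs to within $\epsilon/(4H)$ from $\tO(H^2/\epsilon^2)$ samples per pair. Let $\cA(Q)$ list the level sets of the $N$ value functions of the selected equilibrium of the game with these costs and kernel $Q$. Run Algorithm~\ref{algo:fit} on new samples, with $n_z=\bar n=\tO(H^3/\epsilon^2)$ so large that $\alpha=\Xi/\sqrt{\bar n}$ satisfies $\alpha\le 1/e$ and $4\alpha\log(1/\alpha)\leq\epsilon/(30H^{3/2})$. Allow failure probability $\delta/2$ in each of the two steps. By Lemmas~\ref{lem:close} and~\ref{lem:sensitivity}, the selected equilibrium for $\bar P$ is an $\epsilon$-equilibrium of $\GG$.
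\end{proof}

\section{Coordination Among Independent Learners}\label{sec:coordination}

We now remove the simulator and the planner. Call a procedure \emph{public} if the joint actions it prescribes are determined by the history of states, through a rule that every player knows. During a public procedure, each player knows the joint action without observing it.

\subsection{Reaching States and Allocating Samples}

A \emph{trip} to a state $x$ is a stretch of play that ends as soon as the state is $x$.

\begin{lemma}\label{lem:trips}
Under Assumption~\ref{ass:diameter}, there is a public procedure for making trips with the following property. Whatever the targets, and whatever is played between trips, with probability at least $1-\delta$, for every $k$ the first $k$ trips take $\tO(Dk+D^3|\xx|^2|\bU|)$ stages in total.
\end{lemma}

Making one trip for each sample in Corollary~\ref{cor:simulator} would cost about $DH^3/\epsilon^2$ stages per pair. The next lemma lets us reduce this to $(D+H)H^2/\epsilon^2$ on average.

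\begin{lemma}\label{lem:allocation}
Suppose the players share a kernel $\hat P$ with $h(\hat P_z,P_z)\leq1/(16H)$ for all $z$. From $\hat P$ they can compute weights $w:\bZ\to[1,H|\bZ|]$ such that:
\begin{itemize}
\item[(i)] $\val_P(1/w)\leq4$;
\item[(ii)] for every integer $q\geq3H$, a public procedure records at least $q\,w(z)$ new transitions from each $z$. With probability at least $1-\delta$, it uses $O(q|\bZ|\log(|\bZ|/\delta))$ trips, each followed by at most $3H$ further stages.
\end{itemize}
\end{lemma}

These lemmas are proved in Appendix~\ref{app:exploration}.

\subsection{Signalling Through the State}\label{ss:broadcast}

Fix $\eta\in(0,\frac12)$ and an integer $n$, and put $\omega=\eta\sqrt{|\xx|}$. A \emph{probe} of $x$ is a trip to $x$ followed by one more stage, in which the actions need not be public. A \emph{block} at $x$ consists of $n$ probes of $x$, in whose last stages each player uses one fixed pure or mixed action. A player's \emph{reading} is its average cost over these $n$ stages, rounded down to a multiple of $\eta/2$.

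A block is \emph{accurate} if every reading is within $\eta$ of the corresponding expected cost, and the empirical law of the $n$ next states is within Hellinger distance $\omega$ of their true law. By the Azuma--Hoeffding inequality, and by \eqref{eq:chernoff} applied to each state,
\begin{equation}\label{eq:block}
\Pr(\text{a given block is completed and is not accurate})\leq2(N+|\xx|)e^{-n\eta^2/2}.
\end{equation}
In the rest of this section, we suppose that all blocks are accurate.

A \emph{survey} consists of one block at $x$ with joint action $\bu$ for each $(x,\bu)\in\bZ$. It is public, so all players obtain the same empirical kernel $\hat P$. Call $j$ a \emph{controller} if
\begin{equation}\label{eq:controller}
h(\hat P_{x,\bu},\hat P_{x,\bu\setminus j})>4\omega\quad\text{for some }(x,\bu)\in\bZ.
\end{equation}
Let $C$ be the set of controllers. If $j\notin C$, then $\kappa^j\leq6\omega$.

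A controller $j$ can \emph{broadcast} a bit in one block. Take the first pair $(x,\bu)$ that satisfies \eqref{eq:controller}. In a block at $x$, the others play $\bu^{-j}$, and $j$ plays $u^j$ to send $1$ and plays $0$ to send $0$. The empirical law of the next states is within $2\omega$ of the survey estimate for the joint action played, and so it is more than $2\omega$ from the other estimate. Every player therefore decodes the bit.

\subsection{Signalling Through Costs}\label{ss:exchange}

The effect of one player on the cost of another is known only to the latter. The following procedure, called an \emph{exchange} at $x$, deals with this difficulty.

At the start of an exchange, each player is either \emph{active} or \emph{settled} at $x$. It need not know the status of the others. A settled player $j$ has already chosen $\pi^j(\cdot|x)$. It takes part in trips as usual, but uses this mixed action in every block at $x$. Let $\tilde c^i(\bu)$ be the expected cost of player $i$ at $x$ when the active players use their components of $\bu$ and the settled players use their mixed actions. An exchange may be run \emph{with broadcasts}, which we do only when all players are active. In that case, every bit sent by a controller is also broadcast in an additional block.

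\smallskip
\emph{Measurement.} Play one block for each $\bu\in\bU$. An active player $i$ obtains readings $\hat c^i(\bu)$. Starting from $I=\NN$, it repeatedly deletes from $I$ a player $j$ such that
\[
|\hat c^i(\bu)-\hat c^i(\bu\setminus j)|\leq4\eta\quad\text{for all $\bu$ with }\bu=\bu|I,
\]
until no such player remains. Call the resulting set $I^i$. The \emph{table} of $i$ is the function $\bar c^i(x,\bu)=\hat c^i(\bu|I^i)$. For each $j\in I^i$, player $i$ chooses a \emph{witness}: a joint action $\bu=\bu|I^i$ with $|\hat c^i(\bu)-\hat c^i(\bu\setminus j)|>4\eta$. A reading from a later block then tells $i$ which of $\bu$ and $\bu\setminus j$ was played, since it is within $2\eta$ of the earlier reading for that joint action.

All members of $I^i$ are active, because $\tilde c^i$ does not depend on the components of settled players. Form a directed graph on the active players with an edge $j\to i$ whenever $j\in I^i\setminus\{i\}$. In an exchange with broadcasts, add an edge from each controller to every other player. A \emph{source component} is a strongly connected component that no edge enters.

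\smallskip
\emph{Sending the witnesses.} Player $j$ can send a bit to all its out-neighbours without knowing who they are. Play one block for each $\bu\in\bU$, except that $j$ plays $0$ in all of these blocks if its bit is $0$. Each $i$ with $j\in I^i$ decodes the bit from the block that corresponds to its witness for $j$.

The \emph{card} of $i$ consists of its index, the set $I^i$ and its witnesses. The players make $N$ passes. In each pass, each player in turn sends all the cards it holds, padded to a fixed length. Players listen only to their in-neighbours, and the turns of settled players go unused.

\smallskip
\emph{Sending the tables.} Tables are too long to be sent in this way, but the witnesses permit a faster method. One bit from $j$ to $i$ now takes one block. Each active player $k$ who holds the card of $i$, and finds on it a witness $\bu$ for $j$, plays $u^k$, except that $j$ plays $0$ if its bit is $0$. All other active players play $0$. The players make $N$ passes through all ordered pairs $(j,i)$ of distinct players. In the turn of $(j,i)$, player $j$ sends all the tables it holds, padded to a fixed length. Only members of source components listen, and only to their in-neighbours.

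\begin{lemma}\label{lem:exchange}
An exchange uses $O(N^4|\bU|\log(|\bU|/\eta))$ blocks, whose number and states are known to all players. If all blocks are accurate, then:
\begin{itemize}
\item[(i)] $|\bar c^i(x,\bu)-\tilde c^i(\bu)|\leq5N\eta$ for every active $i$ and every $\bu$;
\item[(ii)] each active player learns whether it belongs to a source component;
\item[(iii)] each member of a source component $S$ learns $S$ and the tables of all members of $S$, and these tables depend only on the actions of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $N^2$ messages of cards, each with $O(N^2\log|\bU|)$ bits, and each bit takes at most $|\bU|+1$ blocks. There are at most $N^3$ messages of tables, each with $O(N|\bU|\log(1/\eta))$ bits, and each bit takes at most two blocks. This gives the count.

Each deletion changes $\hat c^i(\bu|I)$ by at most $4\eta$, and $|\hat c^i-\tilde c^i|\leq\eta$. This proves (i).

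After $N$ passes, player $i$ holds the cards of exactly those players from which it can be reached, including itself. Since $C$ is public, it knows all edges entering these players. It belongs to a source component if and only if it can reach all of them, and any path to one of them passes only through such players. This proves (ii), and shows that members of a source component know the component.

Let $i$ belong to a source component $S$. Then $I^i\subseteq S$, so the table of $i$ depends only on the actions of $S$. Every witness $\bu$ of $i$ is zero outside $S$, and all members of $S$ hold the card of $i$. In the turn of $(j,i)$ with $j\in I^i$, the active players therefore play their components of $\bu$ or of $\bu\setminus j$, and $i$ decodes correctly. Any other edge entering $i$ is served by a broadcast. Since $S$ is strongly connected, $N$ passes deliver all its tables to all its members.
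\end{proof}

\section{An Independent Learning Algorithm}\label{sec:algorithm}

A player who is not a controller can be treated as having no effect on the state, so it only needs to minimize its current cost. The dynamic part of the problem therefore involves only the controllers and, at each state, the players who affect them directly or indirectly. The algorithm solves this part first. It then settles the remaining players state by state, in the order in which they affect one another.

The inputs are $\epsilon,\kappa,\delta\in(0,1]$, where $\kappa$ is the smallest influence that the players must be able to detect. Put
\[
\eta=\min\Big\{\frac{\epsilon}{30NH},\ \frac{\kappa}{7\sqrt{|\xx|}},\ \frac1{16H\sqrt{|\xx|}}\Big\},\qquad
n=\Big\lceil\frac2{\eta^2}\log\frac{8(N+|\xx|)B}{\delta}\Big\rceil.
\]
Here $B=O(N^5|\xx||\bU|\log(|\bU|/\eta))$ is an upper bound, computed in advance from Lemma~\ref{lem:exchange}, on the number of blocks used below. Let $r\geq3$ be the least integer such that
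\begin{equation}\label{eq:r}
\frac{4\,\Xi\log\bar n}{\sqrt r}\leq\frac{\epsilon}{90H},\qquad\text{where }\bar n=\lceil rH|\bZ|\rceil.
\end{equation}
The constants \eqref{eq:constants} are computed with $M=2N|\xx|$. There, and in Lemmas~\ref{lem:trips} and~\ref{lem:allocation}, we use $\delta/4$ in place of $\delta$. Then $r=\tO(H^2/\epsilon^2)$.

\begin{algo}[Independent learning, run by every player]\label{algo:main}\leavevmode
\begin{enumerate}
\item Make a survey, and compute $\hat P$ and the set $C$ of controllers. Every player is active at every state. If $C=\varnothing$, go to Step 5.
\item At each state $x$, run an exchange with broadcasts. Every controller has an edge to every other player, so there is a unique source component $S_x$, and it contains $C$. The controller with the smallest index broadcasts $S_x$ and the tables of its members, padded to a fixed length.
\item Compute the weights $w$ of Lemma~\ref{lem:allocation} and record transitions with $q=2Lr$. From the first transitions recorded at each $z$, form $L$ batches of size $n_z=\lceil r\,w(z)\rceil$.
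\item For $z=(x,\bu)$, let $z^*$ be the first maximizer of $w$ among the pairs $(x,\bu')$ with $\bu'|C=\bu|C$. For a kernel $Q$, let $\GG(Q)$ be the game with kernel $z\mapsto Q_{z^*}$ in which the cost of player $i$ at $x$ is its table if $i\in S_x$ and is zero otherwise. Let $\cA(Q)$ list the level sets of the value functions of the selected equilibrium of $\GG(Q)$.

Run Algorithm~\ref{algo:fit} to obtain $\bar P$, and let $\bar{\bpi}$ be the selected equilibrium of $\GG(\bar P)$. At each $x$, each $i\in S_x$ settles on $\pi^i(\cdot|x)=\bar\pi^i(\cdot|x)$.
\item At each state $x$, repeat the following $N$ times. Run an exchange without broadcasts. The members of each source component settle at $x$ on the selected equilibrium of the normal-form game given by their tables.
\item Stop learning and use the stationary policy $\pi^i$.
\end{enumerate}
\end{algo}

The schedule of trips and blocks depends only on the history of states. The players therefore stay synchronized even if a message is decoded incorrectly. Malformed messages may be interpreted arbitrarily.

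\subsection{Convergence Result for Algorithm~\ref{algo:main}}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:independent} and~\ref{ass:diameter} hold, and let $\epsilon,\kappa,\delta\in(0,1]$. Put $\kappa_0=\epsilon/(180NH^{3/2})$, and suppose that no player has $\kappa_0<\kappa^j<\kappa$. If all players use Algorithm~\ref{algo:main}, then with probability at least $1-\delta$ they stop after
\[
\tO\left(\frac{(D+H)H^2|\xx||\bU|}{\epsilon^2}+D|\xx|^2|\bU|\big(D^2+H^2+\kappa^{-2}\big)\right)
\]
stages, and their policies form a stationary $\epsilon$-equilibrium.
\end{theorem}

The proof is in Appendix~\ref{app:main}. The condition on the influences can be met in every game by the choice of $\kappa$. Neither of the following choices requires any knowledge of the costs or the kernel.

\begin{corollary}\label{cor:main}
Let Assumptions~\ref{ass:independent} and~\ref{ass:diameter} hold. In each of the following cases, with probability at least $1-\delta$, Algorithm~\ref{algo:main} finds a stationary $\epsilon$-equilibrium within $T$ stages.
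\begin{itemize}
\item[(a)] For every $\epsilon\in(0,1]$, the choice $\kappa=\kappa_0$ gives
\[
T=\tO\big(D|\xx|^2|\bU|(H^3/\epsilon^2+D^2)\big).
\]
\item[(b)] For $0<\epsilon\leq|\xx|^{-1/2}\min\{1,H/D,H\kappa_*\}$, the choice $\kappa=\epsilon\sqrt{|\xx|}/H$ gives
\[
T=\tO\big((D+H)H^2|\xx||\bU|/\epsilon^2\big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
In (a), the condition on the influences is vacuous, and $(D+H)H^2\leq2DH^3$. In (b), it holds because $\kappa\leq\kappa_*$, and each of $|\xx|D^2$, $|\xx|H^2$ and $|\xx|\kappa^{-2}$ is at most $H^2/\epsilon^2$.
\end{proof}

\subsection*{Remarks}
Neither bound requires anything of the costs beyond boundedness. Players may be indifferent among their actions, and their effects on one another's costs may be absent, one-sided or arbitrarily small. The threshold in (b) does not depend on the costs. The output is a product of stationary policies, and it is an $\epsilon$-equilibrium from every initial state. With a single state, the result says that noisy payoff observations suffice to learn an $\epsilon$-Nash equilibrium of any normal-form game in $\tO(|\bU|/\epsilon^2)$ plays.

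\section{A Lower Bound for Centralized Learning}\label{sec:lower}

In this section, a \emph{planner} knows the costs, chooses and observes all actions along one trajectory of $T$ stages, and then outputs a stationary joint policy. A planner can imitate any team of independent learners.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Fix $N\geq2$, the action sets, a common discount factor $\beta\geq1/2$, and a state set whose size $|\xx|\geq4$ is a power of two. Let $D\geq2\log_2|\xx|$ and $0<\epsilon\leq10^{-3}$. Suppose a planner outputs an $\epsilon$-equilibrium with probability at least $3/4$ in every such game with diameter at most $D$ and $\kappa_*=1$. Then
\[
T\geq c\,\frac{(D+H)H^2|\xx|\max_i|\uu^i|}{\epsilon^2}.
\]
\end{theorem}

\begin{proof}
Let player 1 have the most actions. The states are the nodes of a complete binary tree with $k=|\xx|/2$ leaves, together with a state $\partial$. Player 1 pays $1$ at $\partial$, player 2 pays $1$ whenever $u^2\neq0$, and all other costs are zero.

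If $u^2\neq0$, every node leads to $\partial$, while $\partial$ leads to the root with probability $2/D$ and otherwise to itself. If $u^2=0$, then $\partial$ leads to itself, and an internal node leads to its left child if $u^1=0$ and to its right child otherwise. A leaf $x$ then leads to $\partial$ with probability $q(x,u^1)$ and otherwise to itself. The diameter is at most $1+D/2+\log_2k\leq D$, and $\kappa_*=1$.

Put $\Delta=324\epsilon/H\leq0.162$. In the game $\GG_0$, let $q(x,0)=(1-\Delta)/H$ and $q(x,a)=1/H$ for $a\neq0$. For a leaf $x$ and $a\neq0$, the game $\GG_{x,a}$ differs from $\GG_0$ only in that $q(x,a)=(1-2\Delta)/H$.

We claim that in each of these games, at every leaf $x$, an $\epsilon$-equilibrium $\bpi$ gives probability at least $2/3$ to the action $a^*$ that minimizes $q(x,\cdot)$. Let $y$ be a leaf or $\partial$, and let $p=1-\pi^2(0|y)$. Whatever player 1 does, the state leaves $y$ with probability at most $p+1/H$. Player 2 can guarantee zero cost, so $\epsilon\geq J^2(\bpi,y)\geq p/(p+2/H)$, and hence $p\leq1/H$. The state therefore leaves $y$ with probability at most $2/H$, and the expected discounted time spent at $y$, starting there, is at least $H/3$.

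Let $V$ be the optimal value function of player 1 against $\bpi^{-1}$. Then $V(\partial)\geq H/3$. At a leaf $x$, we have $V(x)=\beta[(1-s)V(x)+sV(\partial)]$ for some $s\leq2/H$. Thus
\[
V(\partial)-V(x)=\frac{1-\beta}{1-\beta+\beta s}V(\partial)\geq\frac H9.
\]
Each action other than $a^*$ then has an optimal action value that exceeds $V(x)$ by at least $\beta(1-1/H)(\Delta/H)(H/9)\geq\Delta/36$. Summing over the visits to $x$ gives
\[
\epsilon\geq J^1(\bpi,x)-V(x)\geq\frac H3\cdot\frac{\Delta}{36}\big(1-\pi^1(a^*|x)\big)=3\epsilon\big(1-\pi^1(a^*|x)\big),
\]
which proves the claim.

The event $\{\pi^1(0|x)\geq2/3\}$ therefore has probability at least $3/4$ in $\GG_0$ and at most $1/4$ in $\GG_{x,a}$. Let $m_{x,a}$ be the expected number of stages in $\GG_0$ with state $x$, $u^1=a$ and $u^2=0$. The chain rule and the data processing inequality for relative entropy, together with $\kl(p,q)\leq(p-q)^2/(q(1-q))$, give
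\[
\frac12\leq\kl\Big(\frac34,\frac14\Big)\leq m_{x,a}\kl\Big(\frac1H,\frac{1-2\Delta}H\Big)\leq m_{x,a}\frac{16\Delta^2}H.
\]
Hence $m=\sum_{x}\sum_{a\neq0}m_{x,a}\geq k(|\uu^1|-1)H/(32\Delta^2)\geq2H$. Clearly $T\geq m$. In $\GG_0$, the expected number of entries into $\partial$ is at least $m/H$, and the expected number of exits is at most $2T/D$. So $2T/D\geq m/H-1\geq m/(2H)$. Together these bounds give $5T\geq(D+H)m/H$, which proves the theorem.
\end{proof}

\subsection*{Remarks}
If all players but one have two actions, then $|\bU|=2^{N-1}\max_i|\uu^i|$. For each fixed $N\geq2$, the bound in Corollary~\ref{cor:main}(b) is therefore optimal as a function of $|\xx|$, $|\bU|$, $D$, $H$ and $\epsilon$, up to logarithmic factors.

When several players have many actions, Theorem~\ref{thm:lower} leaves a gap between $\max_i|\uu^i|$ and $|\bU|$. Some dependence on the joint action set is known to be necessary. At a small constant accuracy, finding a Nash equilibrium requires $|\bU|^{1-o(1)}$ bits of communication for two players with equally many actions \cite{GR}, and $2^{\Omega(N)}$ bits for $N$ players with two actions each \cite{BR}. A stage of independent learning in a normal-form game can be simulated with $O(\log|\bU|)$ bits.

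\section{Discussion}\label{sec:discussion}

Algorithm~\ref{algo:main} is independent in the informational sense of Assumption~\ref{ass:independent}. It is not a model of myopic adaptation. The players follow an agreed protocol, and we make no claim about their incentives or their regret while they learn. Like the algorithm of \cite{YAY}, it is analyzed in self-play with a common clock. Unlike that algorithm, it also uses a numbering of the players and their knowledge of one another's action sets and discount factors.

Our bounds count stages of play, not computation. The players solve games locally, and finding stationary equilibria is PPAD-hard \cite{DGZ}. No algorithm can thus be expected to combine our guarantees with polynomial running time. The hardness results of \cite{FGK} concern no-regret learning and do not conflict with ours.

\subsection{Future Work}

The sharp rate of Corollary~\ref{cor:main}(b) is proved below a threshold that involves $\kappa_*$. Uniformly over games, our coefficient of $\epsilon^{-2}$ is larger by a factor of order $|\xx|\min\{D,H\}$, up to logarithms. The difficulty is a player whose influence on the state is large enough to matter but too small for everyone to detect. We do not know whether this loss is unavoidable. We also leave open the exact dependence on the action sets when several are large, and whether the common clock can be removed, as was done for asymptotic guarantees in \cite{Unsync}.

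\section{Conclusions}\label{sec:conclusion}

We have shown that independent learners can find a stationary approximate Nash equilibrium of every finite discounted stochastic game with mutually accessible states, using a number of stages polynomial in the size, diameter and horizon of the game and in $1/\epsilon$. For small $\epsilon$ and a fixed number of players, no central planner can improve on their rate as a function of these parameters, apart from logarithmic factors. The proof uses the players' effects on one another to carry the data they need, and it fits a model that remains accurate on its own equilibrium.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{The Good Event}

By \eqref{eq:block} and the choice of $n$, all blocks are accurate except with probability $\delta/4$. In that case $h(\hat P_z,P_z)\leq\omega\leq1/(16H)$, so Lemma~\ref{lem:allocation} applies. By \eqref{eq:r}, we have $q=2Lr\geq3H$. Also $n_z\leq\bar n$ and $Ln_z\leq q\,w(z)$, so Step 3 provides the required batches.

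The sizes $n_z$ and the test map $\cA$ are determined before any transition is recorded in Step 3. Whether a transition is recorded is decided before it occurs. Given the history up to Step 3, we may therefore regard the recorded successors as read in order from independent i.i.d.\ sequences, one with law $P_z$ for each $z$. The batches are fixed segments of these sequences, so Theorem~\ref{thm:calibration} applies.

With probability at least $1-\delta$, all blocks are accurate and the conclusions of Lemma~\ref{lem:trips}, Lemma~\ref{lem:allocation} and Theorem~\ref{thm:calibration} hold wherever they are used. We work on this event. All players then compute the same $\bar P$ and $\bar{\bpi}$ in Step 4. Every nonempty finite directed graph has a source component, so each repetition in Step 5 settles at least one player if any is active. The output $\bpi$ is therefore well defined.

\subsection{The Number of Stages}

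The blocks contain at most $Bn$ probes, where $B=\tO(|\xx||\bU|)$ and
\[
n=\tO\big(H^2/\epsilon^2+|\xx|H^2+|\xx|\kappa^{-2}\big).
\]
Step 3 uses $\tO(|\xx||\bU|H^2/\epsilon^2)$ trips, each followed by at most $3H$ stages. Lemma~\ref{lem:trips} now gives the stated bound.

\subsection{The Output Is an Approximate Equilibrium}

Fix a player $i$. For each $x$, let $\bar c^i(x,\cdot)$ be its table from the last exchange at $x$ in which it was active. The players who were already settled during that exchange keep their mixed actions in $\bpi$. Averaging Lemma~\ref{lem:exchange}(i) over $\bpi^{-i}(\cdot|x)$ thus gives condition (a) of Lemma~\ref{lem:sensitivity} with $\xi=5N\eta\leq\epsilon/(6H)$.

If $j\notin C$, then $\kappa^j\leq6\omega<\kappa$, and so $\kappa^j\leq\kappa_0$ by hypothesis. When $C=\varnothing$, put $z^*=(x,\mathbf 0)$ for $z=(x,\bu)$. In all cases, $z$ and $z^*$ differ only in the actions of players outside $C$. Setting those actions to zero one at a time in both pairs gives
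\begin{equation}\label{eq:star}
h(P_z,P_{z^*})\leq2N\kappa_0.
\end{equation}

\emph{Case 1: $i\in C$.} Then $i\in S_x$ for every $x$. The table $\bar c^i(x,\cdot)$ and the kernel $Q_z=\bar P_{z^*}$ depend at $x$ only on the actions of $S_x$, and for these players $\bpi$ agrees with $\bar{\bpi}$ at $x$. Hence $\pi^i$ is a best-response to $\bpi^{-i}$ under $(\bar c^i,Q)$. Its value function $V$ is that of player $i$ in the selected equilibrium of $\GG(\bar P)$, so the level sets of $V$ belong to $\cA(\bar P)$.

Theorem~\ref{thm:calibration} gives accuracy $\Xi/\sqrt{r\,w(z^*)}$ on these sets at $z^*$. This number lies in $[1/\bar n,1/e]$, and $w(z^*)\geq w(z)$. By Lemma~\ref{lem:close}, \eqref{eq:r} and \eqref{eq:star}, condition (b) of Lemma~\ref{lem:sensitivity} holds with
\[
\alpha(z)=\frac{\epsilon}{90H\sqrt{w(z)}}+4N\kappa_0.
\]
Minkowski's inequality and Lemma~\ref{lem:allocation}(i) give
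\[
\sqrt{\val_P(\alpha^2)}\leq\frac{2\epsilon}{90H}+4N\kappa_0\sqrt H=\frac{2\epsilon}{45H}.
\]

\emph{Case 2: $i\notin C$.} At every $x$, the mixed action $\pi^i(\cdot|x)$ minimizes $\bar c^i(x,\cdot,\bpi^{-i})$. If $i$ settled in Step 5, this holds by construction, since its table depends only on the actions of its component. If $i$ settled in Step 4, its table depends only on the actions of $S_x$. The claim then follows from the Bellman equation in $\GG(\bar P)$, whose kernel does not depend on $u^i$.

The kernel $Q_z=P_{z^*}$ does not depend on $u^i$ either, so $\pi^i$ is a best-response to $\bpi^{-i}$ under $(\bar c^i,Q)$. By \eqref{eq:star} and Lemma~\ref{lem:close}(ii), condition (b) holds with $\alpha(z)=4N\kappa_0$. Again $\sqrt{\val_P(\alpha^2)}\leq2\epsilon/(45H)$.

In both cases, Lemma~\ref{lem:sensitivity} bounds the gain from any deviation by $\epsilon/3+2\epsilon/3=\epsilon$. \qed

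\section{Proofs of Lemmas~\ref{lem:close} and~\ref{lem:sensitivity}}\label{app:sensitivity}

\subsection*{Proof of Lemma~\ref{lem:close}}
Let $\mu=p(V)$ and $\tau=\sd_p(V)$.

(i) We have
\[
q(V)-p(V)=\int_\mu^H(q-p)(\{V>s\})\,ds-\int_0^\mu(q-p)(\{V\leq s\})\,ds.
\]
For the set $A$ that appears at $s$, the hypothesis gives $|q(A)-p(A)|\leq2\alpha\sqrt{p(A)}+\alpha^2$. Chebyshev's inequality gives $\sqrt{p(A)}\leq\min\{1,\tau/|s-\mu|\}$. Since
\[
\int_0^H\min\{1,\tau/t\}\,dt\leq\alpha H+\tau\log(1/\alpha),
\]
we obtain $|q(V)-p(V)|\leq4\alpha\log(1/\alpha)\,\tau+5H\alpha^2$. This suffices because $\log(1/\alpha)\geq1$.

(ii) Put $W=V-\mu$, so that $|W|\leq H$. Then $\sd_{p'}(V)\leq\|W\sqrt{p'}\|_2\leq\tau+H\rho$. By the Cauchy--Schwarz inequality,
\[
|p'(V)-p(V)|=\Big|\sum W(\sqrt{p'}-\sqrt p)(\sqrt{p'}+\sqrt p)\Big|\leq\rho(2\tau+H\rho).
\]
Thus $|q(V)-p(V)|\leq(\alpha+2\rho)\tau+H(\alpha^2+\alpha\rho+\rho^2)$, which implies the claim. \qed

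\subsection*{Proof of Lemma~\ref{lem:sensitivity}}
Put $a=\sqrt{\val_P(\alpha^2)}$ and $b=\beta^i$. All values lie in $[0,H]$, so we may assume $a\leq1$. Fix an initial state $x$ and a stationary policy $\sigma$ for player $i$. Expectations are taken in $\GG$ under $(\sigma,\bpi^{-i})$. Define $g(z)=|Q_z(V)-P_z(V)|$ and
\[
G=E\sum_tb^tg(z_t),\qquad W=E\sum_tb^t\sd_{P_{z_t}}(V)^2.
\]
The Bellman equation in the modified game gives
\begin{equation}\label{eq:bellman}
V(x_t)\leq E\big[\bar c(z_t)+bQ_{z_t}(V)\mid x_t\big],
\end{equation}
with equality if $\sigma=\pi^i$. In particular, $V(x_t)-E[V(x_{t+1})|x_t]\leq1+E[g(z_t)|x_t]$. Therefore
\[
E\big[\sd_{P_{z_t}}(V)^2\mid x_t\big]\leq\Var\big(V(x_{t+1})\mid x_t\big)
\leq E\big[V(x_{t+1})^2-V(x_t)^2\mid x_t\big]+2H\big(1+E[g(z_t)|x_t]\big).
\]
Summation by parts shows that $\sum_tb^t\big(V(x_{t+1})^2-V(x_t)^2\big)\leq H^2$. Hence $W\leq3H^2+2HG$. By condition (b) and the Cauchy--Schwarz inequality,
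\[
G\leq a\sqrt W+Ha^2\leq\sqrt3\,Ha+a\sqrt{2HG}+Ha^2\leq\sqrt3\,Ha+\tfrac12G+2Ha^2.
\]
So $G\leq(2\sqrt3+4)Ha\leq7.5Ha$. Finally,
\[
J^i(\sigma,\bpi^{-i},x)-V(x)=E\sum_tb^t\big[c^i(z_t)+bP_{z_t}(V)-V(x_t)\big].
\]
By \eqref{eq:bellman} and condition (a), this is at least $-H\xi-7.5Ha$ for every $\sigma$, and at most $H\xi+7.5Ha$ for $\sigma=\pi^i$. \qed

\section{Proofs of Lemmas~\ref{lem:trips} and~\ref{lem:allocation}}\label{app:exploration}

Ties in all maximizations are broken by a fixed rule.

\subsection*{Proof of Lemma~\ref{lem:trips}}
The players keep a guess $d$ for the diameter, initially $1$. Let
\[
m(d)=\big\lceil(16d)^2|\xx|\log(8d|\xx||\bZ|/\delta)\big\rceil.
\]
A pair $z$ is \emph{known} if it has been played at least $m(d)$ times during trips. Its estimate is then the empirical law of the first $m(d)$ of these transitions. Apply \eqref{eq:chernoff} with a union bound over states, pairs and $d\in\{1,2,4,\dots\}$. Except with probability $\delta/2$, every estimate is within $1/(16d)$ of the truth in Hellinger distance, and hence in total variation.

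A trip is divided into \emph{attempts} of at most $2d$ stages. An attempt succeeds, and ends, when the target is reached or an unknown pair has been played. In each attempt, the players follow a deterministic Markov policy that maximizes the probability of success under the estimates. Number the attempts consecutively across trips. After attempt $s$, the guess is doubled if the last $k_s=\lceil4\log(4s^2/\delta)\rceil$ attempts all used the current guess and failed.

Suppose that, at the start of an attempt, $d\geq D$ and the current estimates have the stated accuracy. By Markov's inequality, some policy succeeds with probability at least $1/2$ under $P$. For every policy, the probabilities of success under $P$ and under the estimates differ by at most $2d/(16d)=1/8$. The attempt therefore succeeds with conditional probability at least $1/4$. The probability that, for some $s$, the $k_s$ attempts ending at $s$ are all of this kind and all fail is at most $\sum_s(3/4)^{k_s}\leq\sum_s\delta/(4s^2)\leq\delta/2$.

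With probability at least $1-\delta$, the guess is thus doubled only when $d<D$, so $d<2D$ always. There are then at most $\log_2(2D)$ doublings. The first $k$ trips contain at most $k+|\bZ|m(2D)$ successes. Among the first $s$ attempts, any $k_s$ consecutive ones include a success or a doubling. If these $s$ attempts belong to the first $k$ trips, it follows that
\[
s\leq k_s\big(k+|\bZ|m(2D)+\log_2(2D)+1\big).
\]
Hence $s=\tO(k+D^2|\xx|^2|\bU|)$. Each attempt takes at most $4D$ stages. \qed

\subsection*{Proof of Lemma~\ref{lem:allocation}}
For $g\geq0$ and $\sigma:\xx\to\bU$, let $V$ and $\hat V$ be the $\beta$-discounted value functions of $g$ under $P$ and $\hat P$. Let $P_\sigma$ and $\hat P_\sigma$ be the corresponding transition matrices. From $V-\hat V=\beta(I-\beta P_\sigma)^{-1}(P_\sigma-\hat P_\sigma)\hat V$ we get
\begin{equation}\label{eq:simulation}
\|V-\hat V\|_\infty\leq\tfrac1{16}\val_{\hat P}(g).
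\end{equation}

(i) Let $R=|\bZ|$. Each initial state and each map $\sigma$ give an occupancy vector $\big(\sum_t\beta^t\Pr(z_t=z)\big)_{z\in\bZ}$ under $\hat P$. Let $\mu$ maximize $\sum_z\log(1+R\mu(z))$ over the convex hull of these vectors, and put $w=\max\{1,R\mu\}\leq HR$. By first-order optimality, every $\mu'$ in the convex hull satisfies
\[
\sum_z\frac{\mu'(z)}{w(z)}\leq2\sum_z\frac{\mu'(z)}{1+R\mu(z)}\leq2\sum_z\frac{\mu(z)}{1+R\mu(z)}\leq2.
\]
Thus $\val_{\hat P}(1/w)\leq2$, and (i) follows from \eqref{eq:simulation}.

(ii) First record $q$ transitions from each pair, with one trip for each transition. Let $Y$ be the set of pairs with fewer than $q\,w(z)$ recorded transitions. On $Y$ we have $w=R\mu$. While $Y\neq\varnothing$, repeat the following round. Put $g=\mathbf 1_Y/w$, and choose $x$ and $\sigma$ that attain $v=\val_{\hat P}(g)$. Make a trip to $x$, follow $\sigma$ for $\ell=\lceil2H\rceil\leq3H$ stages, record these transitions, and update $Y$.

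We have $v\geq\sum_z\mu(z)g(z)=|Y|/R$. By \eqref{eq:simulation} and $\beta^\ell\leq e^{-2}$, the expected sum of $g$ over the $\ell$ stages is at least $\frac{15}{16}v-\frac{17}{16}e^{-2}v\geq v/2$. Let $G$ be this sum divided by $q|Y|$. Then $G\in[0,1]$, and its conditional mean is at least $1/(2qR)$. Since $e^{-G}\leq1-G/2$, the conditional mean of $e^{-G}$ is at most $e^{-1/(4qR)}$.

A pair $z$ is recorded at most $q\,w(z)+\ell\leq2q\,w(z)$ times in rounds that begin with $z\in Y$. The set $Y$ only shrinks. Over any finite number of rounds, we can therefore order the pairs so that $|Y|\geq k$ in every round that begins with the $k$th pair in $Y$. The sum of $G$ over these rounds is then at most $\sum_{k\leq R}2/k\leq2(1+\log R)$. By Markov's inequality, the probability that $s$ rounds are completed is at most $\exp\big(2(1+\log R)-s/(4qR)\big)$. This is at most $\delta$ for some $s=O(qR\log(R/\delta))$. \qed

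\end{document}
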